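\documentclass{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\PP{{\bf P}}
\def\NN{{\bf N}}
\def\ZZ{{\bf Z}}
\def\mm{{\mathfrak m}}
\def\cc{{\mathfrak c}}
\def\fa{{\mathfrak a}}
\def\fd{{\mathfrak d}}
\def\OO{{\mathcal O}}
\def\LL{{\mathcal L}}
\newcommand{\Rees}{\operatorname{Rees}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\Spec}{\operatorname{Spec}}
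\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}

\title[Cohen-Macaulay blow-up algebras in dimension two]{Cohen-Macaulay blow-up algebras in dimension two: classification and unique factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $\mm$-primary ideals with Cohen-Macaulay Rees algebra in a two-dimensional Cohen-Macaulay local ring. Each of them is obtained by linkage from an arbitrary submodule of finite colength of the canonical module and two solutions of a linear system. In a regular local ring these are the ideals with Cohen-Macaulay associated graded ring. When the residue field is algebraically closed, we prove that Zariski's unique factorization theorem extends from the integrally closed ideals to all of them. We also prove two conjectures of Conca, De Negri and Rossi.
\end{abstract}

\maketitle

\section{Introduction}

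Let $(R,\mm)$ be a two-dimensional regular local ring. We solve two problems:
\begin{itemize}
\item[(1)] find all the $\mm$-primary ideals $I$ of $R$ whose associated graded ring $\gr_I(R)$ is Cohen-Macaulay;
\item[(2)] extend to these ideals Zariski's theory of unique factorization.
\end{itemize}

The ring $\gr_I(R)$ is Cohen-Macaulay exactly when $I^2=QI$ for a parameter ideal $Q\subseteq I$. We call such ideals stable. Integrally closed ideals are stable \cite{LT}, and by Zariski's theorem they factor uniquely into simple integrally closed ideals \cite[App.5]{ZS}. Conca, De Negri and Rossi \cite{CDR}, building on \cite{CDJR}, solved (1) for the monomial ideals and the homogeneous contracted ideals of $K[x,y]$. Their answer is a list of $2^{d-1}$ cones in the Gr\"obner fan of the rational normal curve of degree $d$. Their method reduces the question to monomial ideals, and no such reduction is available in general.

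Our answer to (1) needs no hypothesis on the ideal. To every $\mm$-primary ideal $\cc$ we attach an ideal $Z(\cc)$, defined by linear conditions and lying between $\cc^2$ and $\cc$. Apart from the parameter ideals, the stable ideals are exactly the links
$$I=(f,g):\cc,$$
where $\cc$ is arbitrary and $f,g$ is an arbitrary system of parameters in $Z(\cc)$. Moreover $I$ determines $\cc$. The point is that the quadratic condition $I^2=QI$ splits into one linear condition on $f$ and the same condition on $g$. We prove this in Section \ref{classif} for every two-dimensional Cohen-Macaulay local ring, with $\cc$ a submodule of the canonical module, see Theorem \ref{main1}. In that generality it classifies the $\mm$-primary ideals with Cohen-Macaulay Rees algebra. The result is a parametrization and not a list of numerical types. Indeed, every reduced curve singularity is encoded by some stable ideal of $K[[x,y]]$, see Remark \ref{wild}. In Section \ref{explicit} we describe $Z(\cc)$ by minors when $R$ is regular, and give closed formulas when $\cc$ is integrally closed or monomial.

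Links were first used to produce ideals of reduction number one by Corso, Polini and Vasconcelos \cite{CPV}, who treated prime ideals $\cc$. Symbolic powers were treated by Polini and Ulrich \cite{PU} and by Wang \cite{W}. Tests for the stability of a given ideal, in terms of $Q:I$ or of Fitting ideals, are in \cite{CP,U,CPU}. For regular $R$, the condition defining $Z(\cc)$ is the ring condition from the theory of generic projections of Catanese \cite{Ca}, Mond and Pellikaan \cite{MP}, and de Jong and van Straten \cite{JS}. Its linearity in $f$ is used in \cite{JS}. What we add is that this condition, imposed separately on $f$ and $g$, produces all the stable ideals, and does so over any Cohen-Macaulay ring.

Problem (2) is the subject of Section \ref{factor}, where the residue field is algebraically closed. Call $I$ and $J$ compatible if $IJ=aJ+bI$ for some $a\in I$ and $b\in J$. This is joint reduction number zero in the sense of Rees \cite{R} and Verma \cite{V}, and it holds for any two integrally closed ideals. Theorem \ref{main2} says that a product of pairwise compatible stable ideals is stable, and that every stable ideal is in exactly one way a product of pairwise compatible simple stable ideals. The factors correspond to the components of the fiber cone. These components are rational normal curves, and their degrees are the exponents. The proof follows Lipman's approach to Zariski's theorem \cite{L}, but takes place on the blow-up of $I$ itself, which is usually not normal. For earlier work on such blow-ups see Heinzer, Johnston and Lantz \cite{HJL}.

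In Section \ref{conj} we return to the setting of \cite{CDR} and prove the statements conjectured in Remarks 5.3(2) and 6.7 there. Section \ref{examples} contains examples.

\section{Notation and preliminaries}\label{notpre}

Throughout, $(R,\mm)$ is a two-dimensional Cohen-Macaulay local ring with infinite residue field $K$ and canonical module $\omega$. The existence of $\omega$ is no restriction for our purposes, since $R$ and its completion have the same $\mm$-primary ideals. We write $\ell$ for the length and $\mu$ for the minimal number of generators. For an $\mm$-primary ideal $I$ we set
$$\Rees(I)=\bigoplus_{n\geq 0} I^n,\qquad \gr_I(R)=\bigoplus_{n\geq 0} I^n/I^{n+1},\qquad F(I)=\bigoplus_{n\geq 0} I^n/\mm I^n.$$
A parameter ideal is an $\mm$-primary ideal generated by two elements. Two elements of $I$ generate a minimal reduction of $I$ if and only if their classes are a system of parameters of the fiber cone $F(I)$.

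\begin{definition}
An $\mm$-primary ideal $I$ is \emph{stable} if $I^2=QI$ for some parameter ideal $Q\subseteq I$.
\end{definition}

\begin{theorem}\label{known}
Let $I$ be an $\mm$-primary ideal.
\begin{itemize}
\item[(1)] $\Rees(I)$ is Cohen-Macaulay if and only if $I$ is stable. In this case $\gr_I(R)$ is Cohen-Macaulay and $I^2=QI$ for every minimal reduction $Q$ of $I$.
\item[(2)] If $R$ is regular, then $\depth\gr_I(R)=\depth\Rees(I)-1$. In particular $\gr_I(R)$ is Cohen-Macaulay if and only if $I$ is stable.
\end{itemize}
\end{theorem}

For (1) we refer to \cite{GS,VV}, and for (2) to \cite[Prop.2.6, Cor.2.7]{HM}.

Let $Q$ be a parameter ideal. Then $\omega/Q\omega$ is the injective hull of $K$ over $R/Q$, see \cite[Sect.3.3]{BH}. By Matlis duality the maps
\begin{equation}\label{dual}
I\mapsto \cc=Q\omega:_\omega I, \qquad\qquad \cc\mapsto I=Q\omega:_R\cc
\end{equation}
are inverse bijections between the ideals containing $Q$ and the submodules of $\omega$ containing $Q\omega$. The modules $I/Q$ and $\omega/\cc$ are Matlis dual to each other. In particular $Q\omega:_R\omega=Q$. The next lemma will be used repeatedly.

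\begin{lemma}\label{coeff}
Let $Q=(f,g)$ be a parameter ideal, let $N$ be $R$ or $\omega$, and let $N'$ be a submodule of $N$ containing $QN$. If $a,b\in N$ and $fa+gb\in QN'$, then $a,b\in N'$.
\end{lemma}

\begin{proof}
Write $fa+gb=fa'+gb'$ with $a',b'\in N'$. Since $f,g$ is a regular sequence on $N$, we have $a-a'\in gN$ and $b-b'\in fN$.
\end{proof}

\section{Ideals whose Rees algebra is Cohen-Macaulay}\label{classif}

The classification takes three steps:
\begin{itemize}
\item[(1)] Attach an ideal $Z(\cc)$ to every submodule $\cc\subseteq\omega$ of finite colength.
\item[(2)] Translate the equality $I^2=QI$ through the duality (\ref{dual}).
\item[(3)] Show that the translated condition is $Q\subseteq Z(\cc)$.
\end{itemize}

Let $\cc\subseteq\omega$ be a submodule of finite colength, possibly $\omega$ itself, and put $\fa=\cc:_R\omega$. Fix a minimal free cover $\pi:G\to\cc$, with kernel $\Syz(\cc)$. We have $\depth\omega=2$, $\Hom(\omega,\omega)=R$ and $\Ext^i(\omega,\omega)=0$ for $i>0$. Therefore
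$$\Hom(\cc,\omega)=R\qquad\mbox{and}\qquad \Ext^1(\cc,\omega)\simeq\Ext^2(\omega/\cc,\omega).$$
The first formula says that a map $G\to\omega$ vanishing on $\Syz(\cc)$ is a multiple of $\pi$. The second shows that $\fa$ annihilates $\Ext^1(\cc,\omega)$.

Hence, for $f\in\fa$ and $\theta\in\Hom(\Syz(\cc),\omega)$, the map $f\theta$ extends to a map
$$\theta_f:G\to\omega,$$
and two extensions differ by a multiple of $\pi$. The induced map $G\to\omega/\cc$ thus depends only on $f$ and $\theta$, and it is $R$-linear in each of them.

\begin{definition}\label{defZ}
We set
$$Z(\cc)=\{f\in\fa \ :\ \theta_f(G)\subseteq\cc \ \mbox{ for every } \theta\in\Hom(\Syz(\cc),\omega)\}.$$
\end{definition}

So $Z(\cc)$ is the kernel of a linear map from $\fa$ to a module annihilated by $\fa$. It is therefore an ideal with $\fa^2\subseteq Z(\cc)\subseteq\fa$. In particular it always contains parameter ideals.

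In the next two lemmas $Q=(f,g)$ is a parameter ideal contained in $\fa$ and $I=Q\omega:_R\cc$, so that $\cc=Q\omega:_\omega I$. For $\omega=R$ the first of them is essentially \cite[Lemma 2.1]{CP}.

\begin{lemma}\label{step2}
One has $I^2=QI$ if and only if $I\cc=Q\cc$.
\end{lemma}

\begin{proof}
Assume $I^2=QI$. Let $h\in I$ and $c\in\cc$, and write $hc=fa+gb$ with $a,b\in\omega$. For every $h'\in I$ we have
$$f(h'a)+g(h'b)=hh'c\in QI\cc\subseteq Q^2\omega.$$
By Lemma \ref{coeff}, $h'a$ and $h'b$ are in $Q\omega$. Hence $a,b\in\cc$ and $hc\in Q\cc$.

Assume now $I\cc=Q\cc$. For $h\in I$ and $w\in\omega$ we have $f(hw)=h(fw)\in Q\cc$, so $hw\in\cc$ by Lemma \ref{coeff}. Thus $I^2\omega\subseteq I\cc\subseteq Q\omega$, which gives $I^2\subseteq Q$. Let $h,h'\in I$ and write $hh'=fa+gb$ with $a,b\in R$. For every $c\in\cc$ we have
$$f(ac)+g(bc)\in I^2\cc=Q^2\cc\subseteq Q^2\omega.$$
By Lemma \ref{coeff}, $ac$ and $bc$ are in $Q\omega$. Hence $a,b\in I$ and $hh'\in QI$.
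\end{proof}

The following lemma is where the two parameters get separated.

\begin{lemma}\label{step3}
One has $I\cc=Q\cc$ if and only if $f\in Z(\cc)$ and $g\in Z(\cc)$.
\end{lemma}

\begin{proof}
Assume $I\cc=Q\cc$ and let $\theta\in\Hom(\Syz(\cc),\omega)$. The map $g\theta_f-f\theta_g$ vanishes on $\Syz(\cc)$. Hence
$$g\theta_f-f\theta_g=h\pi$$
for some $h\in R$. This equality shows that $h\cc\subseteq Q\omega$, that is, $h\in I$. It follows that $g\theta_f(u)-f\theta_g(u)\in I\cc=Q\cc$ for every $u\in G$. By Lemma \ref{coeff} both $\theta_f(u)$ and $\theta_g(u)$ are in $\cc$.

Conversely, assume $f,g\in Z(\cc)$ and let $h\in I$. Since $G$ is free and $h\cc\subseteq Q\omega$, there are maps $\alpha,\beta:G\to\omega$ with
$$h\pi=g\alpha-f\beta.$$
For $u\in\Syz(\cc)$ we have $g\alpha(u)=f\beta(u)$. As $f,g$ is a regular sequence on $\omega$, there is a unique $\theta(u)\in\omega$ with $\alpha(u)=f\theta(u)$ and $\beta(u)=g\theta(u)$. By uniqueness $\theta$ is linear. So $\alpha$ extends $f\theta$ and $\beta$ extends $g\theta$. By assumption both take values in $\cc$, and hence $h\cc\subseteq Q\cc$.
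\end{proof}

We can now prove the classification.

\begin{theorem}\label{main1}
Consider the pairs $(\cc,Q)$, where $\cc$ is any submodule of $\omega$ of finite colength and $Q$ is any parameter ideal contained in $Z(\cc)$.
\begin{itemize}
\item[(1)] For every such pair the ideal $I=Q\omega:_R\cc$ is $\mm$-primary and satisfies $I^2=QI$. In particular $\Rees(I)$ is Cohen-Macaulay.
\item[(2)] Every $\mm$-primary ideal with Cohen-Macaulay Rees algebra comes from such a pair, and one may take for $Q$ any of its minimal reductions.
\item[(3)] Two pairs $(\cc,Q)$ and $(\cc',Q')$ give the same ideal if and only if $\cc=\cc'$ and $Q\cc=Q'\cc$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Lemmas \ref{step2} and \ref{step3} give $I^2=QI$. This excludes $I=R$, and $I$ contains $Q$. Now apply Theorem \ref{known}.

(2) Let $Q$ be a minimal reduction of $I$ and set $\cc=Q\omega:_\omega I$. Then $I=Q\omega:_R\cc$ by (\ref{dual}), and $I^2=QI$ by Theorem \ref{known}. The two lemmas give $Q\subseteq Z(\cc)$.

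(3) We first show that, for a stable ideal $I$, the module $Q\omega:_\omega I$ is the same for all the minimal reductions $Q$. For Gorenstein rings this is known, see \cite{CP,U}. Suppose that $Q=(f,g)$ and $Q'=(f,g')$ share a generator, and let $Ic\subseteq Q\omega$. Since $gI\subseteq I^2=fI+g'I$, we get
$$gIc\subseteq f\omega+g'Ic\subseteq f\omega+gg'\omega.$$
As $g$ is regular on $\omega/f\omega$, it follows that $Ic\subseteq Q'\omega$. By symmetry the two modules agree. In general, given minimal reductions $(f,g)$ and $(f',g')$, a general element $u\in I$ makes both $(f,u)$ and $(f',u)$ minimal reductions, and we apply the previous case three times.

So if two pairs give the same ideal $I$, then $\cc=\cc'$, and $Q\cc=I\cc=Q'\cc$ by Lemma \ref{step2}. Conversely, the inclusions $I\subseteq Q\cc:_R\cc\subseteq Q\omega:_R\cc=I$ show that $I$ is determined by $\cc$ and $Q\cc$.
\end{proof}

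The next proposition gives a geometric source of elements of $Z(\cc)$. For hypersurfaces in a regular ring, the first assertion goes back to \cite{Ca,MP,JS}.

\begin{proposition}\label{curves}
Let $f\in\mm$ be a non-zerodivisor, $A=R/(f)$ and $\bar\omega=\omega/f\omega$. Let $B$ be a finite extension of $A$ inside its total ring of fractions, and let $\cc\subseteq\omega$ be the preimage of $\bar\cc=\Hom_A(B,\bar\omega)\subseteq\bar\omega$. Then $f\in Z(\cc)$. Moreover, if $Q=(f,g)\subseteq Z(\cc)$ is a parameter ideal, then the stable ideal $I=Q\omega:_R\cc$ satisfies $IA=gB$.
\end{proposition}

\begin{proof}
The module $\cc$ has finite colength since $B/A$ has finite length. A map $\theta_f$ sends $\Syz(\cc)$ into $f\omega$, so it induces a map $\cc\to\bar\omega$. This map kills $f\cc$. It also kills $f\omega$, because $f\omega/f\cc$ has finite length and $\bar\omega$ has positive depth. So it lies in $\Hom_A(\bar\cc,\bar\omega)$, which equals $B$ by duality for maximal Cohen-Macaulay $A$-modules. Since $\bar\cc$ is a $B$-module, $\theta_f(G)\subseteq\cc$.

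An element $h\in A$ is in $IA$ if and only if $(h/g)\bar\cc\subseteq\bar\omega$, that is, $h\in gB$. Finally $gB\bar\omega\subseteq B\bar\cc\subseteq\bar\omega$, so that $gB\subseteq A$.
\end{proof}

\begin{remark}\label{wild}
Let $K$ be algebraically closed and let $B$ be the complete local ring of a reduced curve singularity over $K$. A general projection to the plane makes $B$ a finite birational extension of a ring $A=K[[x,y]]/(f)$. By Proposition \ref{curves}, $B$ is the endomorphism ring of $IA$ for a stable ideal $I$ of $K[[x,y]]$ having a reduction of the form $(f,g)$.
\end{remark}

\section{Describing the ideal $Z(\cc)$ in a regular ring}\label{explicit}

In this section $R$ is regular, $\omega=R$ and $\cc$ is an $\mm$-primary ideal with $\mu(\cc)=n+1$. The case $\cc=R$, which we leave aside, gives the parameter ideals. Let $m_1,\dots,m_n\in G=R^{n+1}$ be a basis of $\Syz(\cc)$ and let $M$ be the matrix with these rows. By the Hilbert-Burch theorem we may assume that
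$$\pi(u)=\det(u,m_1,\dots,m_n).$$
For $k=1,\dots,n$ define an alternating form on $G$ by
$$B_k(u,v)=\det(u,m_1,\dots,m_{k-1},v,m_{k+1},\dots,m_n).$$
Note that $B_k(u,m_l)$ is $\pi(u)$ if $l=k$, and is $0$ otherwise.

\begin{theorem}\label{matrix}
\begin{itemize}
\item[(1)] An element $f=\pi(a)$ belongs to $Z(\cc)$ if and only if all the $n$-minors of the square matrix with rows $a,m_1,\dots,m_n$ belong to $\cc$.
\item[(2)] Let $I$ be an $\mm$-primary ideal which is not a parameter ideal. Then $\gr_I(R)$ is Cohen-Macaulay if and only if $I$ is generated by the maximal minors of a matrix with rows $a,b,m_1,\dots,m_n$, where $M$ is the Hilbert-Burch matrix of some $\mm$-primary ideal $\cc$, each of $a$ and $b$ satisfies the condition in (1), and $\pi(a),\pi(b)$ is a system of parameters.
\end{itemize}
\end{theorem}

\begin{proof}
The module $\Hom(\Syz(\cc),R)$ is generated by the coordinate functions with respect to $m_1,\dots,m_n$. If $\theta$ is the $k$-th of them, we can take $\theta_f=B_k(a,-)$. So $f\in Z(\cc)$ if and only if
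\begin{equation}\label{rank}
B_k(a,G)\subseteq\cc\qquad\mbox{for } k=1,\dots,n.
\end{equation}
The ideal $B_k(a,G)$ is generated by the $n$-minors which avoid the row $m_k$, while those which avoid the row $a$ generate $\cc$. This proves (1). The link $(\pi(a),\pi(b)):\cc$ is generated by the maximal minors of the matrix in (2), see \cite{PS}. Hence (2) follows from (1) and Theorems \ref{known} and \ref{main1}.
\end{proof}

The order $o(I)$ is the largest $d$ with $I\subseteq\mm^d$. The ideal $I$ is contracted if $I=IR[\mm/y]\cap R$ for some $y\in\mm\setminus\mm^2$. This is equivalent to $\mu(I)=o(I)+1$, see \cite[Thm.2.1]{HuS}. We can thus single out the contracted stable ideals, homogeneous or not.

\begin{corollary}\label{numbers}
Let $Q\subseteq Z(\cc)$ be a parameter ideal and $I=Q:\cc$. Then
$$e_0(I)=\ell(R/Q),\qquad e_1(I)=\ell(R/\cc),\qquad \mu(I)=\mu(\cc)+1,$$
where $e_0,e_1$ are the first two Hilbert coefficients. The ideal $I$ is contracted if and only if $o(Q)=\mu(\cc)$.
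\end{corollary}

\begin{proof}
The ring $\gr_I(R)$ is Cohen-Macaulay with $h$-polynomial $\ell(R/I)+\ell(I/Q)z$. The module $I/Q$ is the Matlis dual of $R/\cc$, so it has length $\ell(R/\cc)$ and needs $n$ generators. The two generators of $Q$ are part of a minimal system of generators of $I$, whence $\mu(I)=n+2$. Finally $o(I)=o(Q)$, because $I^2=QI$.
\end{proof}

For two large classes of ideals $\cc$ the linear system (\ref{rank}) can be solved in closed form.

\begin{proposition}\label{Zstable}
Assume that $\cc$ is stable, and let $\fd$ be the ideal of the $(n-1)$-minors of $M$, with $\fd=R$ if $n=1$. Then $Z(\cc)=\cc^2:\fd$.
\end{proposition}

\begin{proof}
The values of the forms $B_k$ generate $\fd$. For all $a,u,v\in G$ we have
\begin{equation}\label{plucker}
\pi(a)B_k(u,v)+\pi(u)B_k(v,a)+\pi(v)B_k(a,u)=0.
\end{equation}
Indeed, the left hand side is an alternating trilinear form which vanishes for $a=m_1,\dots,m_n$, and $G/\Syz(\cc)$ has rank one. By (\ref{rank}) and (\ref{plucker}) we get $Z(\cc)\fd\subseteq\cc^2$.

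Conversely, let $f\fd\subseteq\cc^2$. Choose $u,v\in G$ such that $Q=(\pi(u),\pi(v))$ is a minimal reduction of $\cc$, so that $\cc^2=Q\cc$. Since $\cc\subseteq\fd$ we have $f\pi(u)\in Q\cc$, and hence $f\in\cc$ by Lemma \ref{coeff}. Write $f=\pi(a)$. By (\ref{plucker}),
$$\pi(u)B_k(v,a)+\pi(v)B_k(a,u)\in Q\cc,$$
and Lemma \ref{coeff} gives $B_k(a,u)\in\cc$. Since $K$ is infinite, the elements $u$ which occur in such pairs generate $G$. So (\ref{rank}) holds.
\end{proof}

\begin{remark}
Proposition \ref{Zstable} applies to every integrally closed ideal $\cc$, and in that case $\fd$ is the adjoint ideal of $\cc$, see \cite{HS}. For example $Z(\mm^t)=\mm^{2t}:\mm^{t-1}=\mm^{t+1}$. So for a parameter ideal $Q\subseteq\mm^t$ the link $I=Q:\mm^t$ satisfies $I^2=QI$ if and only if $Q\subseteq\mm^{t+1}$. This agrees with \cite{CPV,PU,W}.
\end{remark}

\begin{proposition}\label{Zmon}
Let $R=K[x,y]_{(x,y)}$ and let $\cc$ be minimally generated by monomials $u_0,\dots,u_n$, listed by decreasing degree in $x$. Let $w_k$ be the least common multiple of $u_{k-1}$ and $u_k$. Then $Z(\cc)$ is a monomial ideal, and a monomial $f$ divisible by $u_i$ belongs to it if and only if
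$$fu_j/w_k\in\cc\qquad\mbox{whenever}\quad i<k\leq j\quad\mbox{or}\quad j<k\leq i.$$
\end{proposition}

\begin{proof}
Let $\pi(\varepsilon_j)=u_j$, where $\varepsilon_0,\dots,\varepsilon_n$ is a basis of $G$. The relations $(w_k/u_k)\varepsilon_k-(w_k/u_{k-1})\varepsilon_{k-1}$ form a basis of $\Syz(\cc)$. All the data are $\ZZ^2$-graded, so $Z(\cc)$ is monomial. Let $\theta$ be the $k$-th coordinate function. If $i<k$, define $\theta_f(\varepsilon_j)$ to be $fu_j/w_k$ for $j\geq k$ and $0$ for $j<k$. If $i\geq k$, define it to be $-fu_j/w_k$ for $j<k$ and $0$ for $j\geq k$. These values are in $R$, because $w_k$ divides $u_iu_j$ in the stated range. In both cases $\theta_f$ sends the $k$-th relation to $f$ and the others to $0$. Now apply Definition \ref{defZ}.
\end{proof}

\section{Unique factorization of stable ideals}\label{factor}

In this section $R$ is regular and $K$ is algebraically closed. An $\mm$-primary ideal is \emph{simple} if it is not the product of two proper ideals.

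\begin{definition}
Two $\mm$-primary ideals $I$ and $J$ are \emph{compatible} if $IJ=aJ+bI$ for some $a\in I$ and $b\in J$.
\end{definition}

Such elements $a,b$ are a system of parameters, since $IJ\subseteq(a,b)$. So an ideal is stable if and only if it is compatible with itself. We begin with two elementary properties, in the spirit of \cite{V}.

\begin{lemma}\label{compat}
Let $I$ be compatible with $J$ and with $J'$. Then:
\begin{itemize}
\item[(1)] $I$ is compatible with $JJ'$;
\item[(2)] $IJ:J=I$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By Nakayama's lemma, $IJ=aJ+bI$ is a Zariski open condition on the class of $(a,b)$ in $I/\mm I\times J/\mm J$. As $K$ is infinite, we can find $a\in I$, $b\in J$ and $b'\in J'$ with $IJ=aJ+bI$ and $IJ'=aJ'+b'I$. Then
$$IJJ'=aJJ'+bIJ'=aJJ'+bb'I.$$
(2) If $zJ\subseteq IJ$, then $zb=aj+bi$ with $j\in J$ and $i\in I$. Since $a,b$ is a regular sequence, $z-i\in(a)\subseteq I$.
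\end{proof}

Extension to the completion is a bijection on $\mm$-primary ideals. It preserves products, colons, reductions and fiber cones, and by Nakayama's lemma compatibility can be tested after it. Hence \emph{we may and do assume that $R$ is complete}.

Fix a stable ideal $I$ with minimal reduction $(f,g)$ and let $X=\Proj\Rees(I)$. This is an integral scheme, projective over $R$. The complement $U$ of its closed fiber $\Proj F(I)$ is the punctured spectrum of $R$, so $H^0(X,\OO_X)=H^0(U,\OO_U)=R$. The closed fiber is therefore connected, and it has dimension one. Let $E_1,\dots,E_s$ be its irreducible components, with the reduced structure.

\begin{lemma}\label{cohom}
One has $H^0(X,I\OO_X)=I$ and $H^1(X,\OO_X)=0$. Every $E_i$ is isomorphic to $\PP^1$.
\end{lemma}

\begin{proof}
Write $\OO(n)=I^n\OO_X$. We show by descending induction that $H^0(\OO(n))=I^n$ and $H^1(\OO(n))=0$ for all $n\geq0$. This is true for large $n$. Assume it for $n$ and $n+1$, where $n\geq1$, and consider the Koszul sequence of $f$ and $g$:
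$$0\to\OO(n-1)\to\OO(n)^2\to\OO(n+1)\to0.$$
It gives $H^1(\OO(n-1))=I^{n+1}/(f,g)I^n=0$ and $H^0(\OO(n-1))=I^n:(f,g)$. The last ideal is $I^{n-1}$, because $\gr_I(R)$ is Cohen-Macaulay.

The scheme $X$ is covered by two affine open sets, so $H^2$ vanishes on coherent sheaves. Hence $H^1(\OO_{E_i})$ is a quotient of $H^1(\OO_X)=0$, and $E_i\simeq\PP^1$.
\end{proof}

We use the following result of Lipman \cite[Thm.12.1(i)]{L}, which has no normality hypothesis. \emph{Let $X$ be a scheme proper over a Noetherian local ring, with fibers of dimension at most one and $H^1(X,\OO_X)=0$. Then an invertible sheaf of degree zero on every integral curve of the closed fiber is trivial.} In our case it says that an invertible sheaf on $X$ is determined by its degrees on $E_1,\dots,E_s$.

\begin{lemma}\label{basis}
For every $i$ there is an invertible sheaf $\LL_i$ on $X$, generated by global sections, of degree $1$ on $E_i$ and of degree $0$ on $E_j$ for $j\neq i$.
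\end{lemma}

\begin{proof}
Choose a closed point $p\in E_i$ lying on no other component, and an element $t\in\OO_{X,p}$ which restricts to a local parameter of $E_i$ at $p$. Put $A=\OO_{X,p}/(t)$. Then $A/\mm A$ has finite length over $R$ and $A$ is $\mm$-adically separated. Since $R$ is complete, $A$ is a finite $R$-module \cite[Thm.8.4]{M}. So $D=\Spec A\to X$ is a finite monomorphism, that is, a closed immersion. The only closed point of $D$ is $p$, where $D$ is defined by $t$. Hence $D$ is a Cartier divisor, and $\LL_i=\OO_X(D)$ has the required degrees.

The canonical section generates $\LL_i$ outside $D$. Since $H^1(\OO_X)=0$, the sequence $0\to\OO_X\to\LL_i\to\LL_i|_D\to0$ shows that a generator of $\LL_i|_D$ lifts to a global section. This section generates $\LL_i$ along $D$.
\end{proof}

Let $\LL$ be an invertible sheaf generated by global sections. Since $R$ is factorial, $\LL|_U$ is trivial. A trivialization is unique up to a unit of $R$, and it identifies $H^0(X,\LL)$ with an ideal of $H^0(U,\OO_U)=R$. We denote this ideal by $\Gamma(\LL)$. It has no zeros on $U$, and $\Gamma(\LL)\OO_X\simeq\LL$. Hence it is $\mm$-primary unless $\LL$ is trivial, in which case it is $R$. If $J$ is $\mm$-primary and $J\OO_X$ is invertible, then $\Gamma(J\OO_X)=H^0(X,J\OO_X)\subseteq R$.

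\begin{lemma}\label{mult}
Let $\LL$ and $\LL'$ be non-trivial invertible sheaves generated by global sections. Then $\Gamma(\LL\otimes\LL')=\Gamma(\LL)\Gamma(\LL')$, and $\Gamma(\LL)$ is compatible with $\Gamma(\LL')$.
\end{lemma}

\begin{proof}
Choose a section $a$ of $\LL$ which does not vanish identically on any $E_i$. It has finitely many zeros on the closed fiber. Choose a section $b$ of $\LL'$ vanishing at none of them. As $X$ is proper over $R$, the sections $a$ and $b$ have no common zero on $X$. We get an exact sequence
$$0\to\OO_X\to\LL\oplus\LL'\to\LL\otimes\LL'\to0.$$
Since $H^1(\OO_X)=0$, it yields $\Gamma(\LL\otimes\LL')=a\Gamma(\LL')+b\Gamma(\LL)$. The product $\Gamma(\LL)\Gamma(\LL')$ contains the right hand side and is contained in the left hand side, so all three ideals are equal.
\end{proof}

We come to the second main theorem.

\begin{theorem}\label{main2}
Let $R$ be a two-dimensional regular local ring with algebraically closed residue field.
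\begin{itemize}
\item[(1)] A product of pairwise compatible stable ideals is stable.
\item[(2)] Every stable ideal $I$ has a factorization
$$I=I_1^{n_1}\cdots I_s^{n_s},\qquad n_i>0,$$
where $I_1,\dots,I_s$ are distinct, simple, stable and pairwise compatible. Such a factorization is unique up to the order of the factors.
\item[(3)] The ring $F(I)$ has exactly $s$ minimal primes. Its quotients by them are the coordinate rings of the rational normal curves of degrees $n_1,\dots,n_s$.
\item[(4)] If $I=JJ'$ for any two proper ideals $J,J'$, then $I:J'=I_1^{r_1}\cdots I_s^{r_s}$ with $0\leq r_i\leq n_i$, and $J$ is a reduction of this ideal.
\end{itemize}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{compat}(1) each factor is compatible with the product. By the same lemma the product is compatible with itself.

\medskip\noindent{\bf Existence in (2).} Let $n_i$ be the degree of the ample sheaf $I\OO_X$ on $E_i$, and set $I_i=\Gamma(\LL_i)$. By Lipman's theorem $I\OO_X\simeq\LL_1^{n_1}\otimes\dots\otimes\LL_s^{n_s}$. By Lemmas \ref{cohom} and \ref{mult} we have $I=I_1^{n_1}\cdots I_s^{n_s}$, and the $I_i$ are compatible with each other and with themselves. They are distinct because $I_i\OO_X\simeq\LL_i$.

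Suppose that $I_i=JJ'$ with $J,J'$ proper. Then $J\OO_X$ and $J'\OO_X$ are invertible, since their product is. They are generated by global sections, so their degrees are non-negative. The degrees of $\LL_i$ add up to $1$. Hence one of the two sheaves, say $J\OO_X$, has all its degrees equal to zero and is trivial. It is then generated by an element of $R$ without zeros on $U$, that is, by a unit. This contradicts $J\subseteq\mm$. So $I_i$ is simple.

\medskip\noindent{\bf Proof of (4)}, for the factorization just constructed. As above, $J\OO_X$ and $J'\OO_X$ are invertible with non-negative degrees. Hence the degrees $r_i$ of $J\OO_X$ satisfy $0\leq r_i\leq n_i$. By Lemma \ref{cohom}, an element $z\in R$ is in $I:J'$ if and only if $zJ'\OO_X\subseteq JJ'\OO_X$. Cancelling $J'\OO_X$, and using Lipman's theorem and Lemma \ref{mult}, we find
$$I:J'=\Gamma(J\OO_X)=I_1^{r_1}\cdots I_s^{r_s}.$$
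This ideal contains $J$ and has the same extension to the proper birational scheme $X$. So it is integral over $J$.

\medskip\noindent{\bf Uniqueness in (2).} Let $I=J_1\cdots J_N$, where the $J_l$ are simple, stable and pairwise compatible. If $N=1$, then $I$ is simple and there is nothing to prove. Otherwise fix $l$ and let $J'$ be the product of the other factors. By Lemma \ref{compat} we have $J_l=I:J'$. By (4) the ideal $J_l$ is a product of ideals $I_i$. Being simple, it is one of them. Taking degrees on $E_i$ we see that $I_i$ occurs exactly $n_i$ times.

\medskip\noindent{\bf Proof of (3).} The minimal primes of $F(I)$ correspond to the curves $E_i$. The quotient by the $i$-th of them is the algebra generated by the image of $I$ in $H^0(E_i,I\OO_X|_{E_i})=H^0(\PP^1,\OO(n_i))$. Since $I_j$ generates $\LL_j$, the ideal $I_i$ maps onto $H^0(\PP^1,\OO(1))$, and $I_j$ maps onto $H^0(\PP^1,\OO)$ for $j\neq i$. Hence $I=I_1^{n_1}\cdots I_s^{n_s}$ maps onto $H^0(\PP^1,\OO(n_i))$.
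\end{proof}

\begin{corollary}\label{simple}
A stable ideal $I$ is simple if and only if $F(I)$ modulo its nilradical is a polynomial ring in two variables.
\end{corollary}

\begin{remark}
\begin{itemize}
\item[(1)] Integrally closed ideals are stable and pairwise compatible \cite{LT,R}. So for an integrally closed ideal the factorization of Theorem \ref{main2} is Zariski's.
\item[(2)] Compatibility cannot be omitted in either of the first two parts of the theorem. A product of two stable ideals need not be stable \cite[Remark 5.3]{CDR}. The equality $\mm^3=\mm\,(x^2,y^2)$, where $\mm=(x,y)$, displays two different factorizations into simple stable ideals.
\end{itemize}
\end{remark}

\section{Contracted ideals and the rational normal curve}\label{conj}

Conca, De Negri and Rossi proved that $\gr_L(R)$ and $F(L)$ have the same depth when $L$ is a lex-segment ideal. In \cite[Remark 5.3(2)]{CDR} they conjectured the same for all contracted ideals. Their exact sequence can in fact be obtained without monomials.

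\begin{proposition}\label{depth}
Let $R$ be regular and let $I$ be a contracted $\mm$-primary ideal. Then $\depth F(I)=\depth\gr_I(R)$.
\end{proposition}

\begin{proof}
Let $d=o(I)$. By \cite[App.5]{ZS} we can write $\mm=(x,y)$ in such a way that every power $I^n$ is contracted from $R[\mm/y]$. Hence $I^n:y=I^n:\mm$ and $\mu(I^n)=nd+1$. Put $D=R/(y)$ and $A=\Rees(I)/y\Rees(I)$. By Theorem \ref{known} we have $\depth A=\depth\gr_I(R)$.

The ring $D$ is a discrete valuation ring, and $A$ maps onto $\bigoplus_n I^nD\simeq D[T]$. The kernel in degree $n$ is $y(I^n:y)/yI^n$, which is annihilated by $\mm$. It is a direct summand of $A_n$, because $I^nD$ is free over $D$. Therefore $\mm A=xA$ maps isomorphically onto $xD[T]$, and so it has depth $2$. The exact sequence
$$0\to\mm A\to A\to F(I)\to0$$
now shows that $\depth F(I)=\depth A$ if $\depth A\leq1$. If $\depth A=2$, then $I$ is stable. For a minimal reduction $Q$, the ring $F(I)/QF(I)$ then has length $1+(\mu(I)-2)=d$. This is the multiplicity of $F(I)$, so $F(I)$ is Cohen-Macaulay.
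\end{proof}

Let now $P\subset K[t_0,\dots,t_d]$ be the ideal of the rational normal curve. For a monomial ideal $J$, let $\sigma_k(J)\in\NN^{d+1}$ be the sum of the exponents of the monomials of degree $k$ which are not in $J$. Suppose that $J$ is a monomial initial ideal of $P$, and that the vector $a$ of a lex-segment ideal $L=(x^{d-i}y^{a_i}:0\leq i\leq d)$ is in the Gr\"obner cone of $J$. Then $\ell(R/L^k)=a\cdot\sigma_k(J)$ by \cite[Lemma 6.1]{CDR}. So two cones give the same formula for the Hilbert polynomial of $\gr_L(R)$ exactly when the difference of their vectors $\sigma_k$ is eventually constant.

The next statement was suggested in \cite[Remark 6.7]{CDR} on the basis of computations. We write $J^{top}$ for the intersection of the primary components of $J$ of dimension $2$.

\begin{proposition}\label{top}
Let $J$ and $J'$ be monomial initial ideals of $P$. Then $\sigma_k(J)-\sigma_k(J')$ is constant for large $k$ if and only if $J^{top}=(J')^{top}$.
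\end{proposition}

\begin{proof}
Give $t_i$ the bidegree $(1,i)$. In each bidegree $(k,v)$ with $0\leq v\leq kd$ there is exactly one monomial outside $J$, and exactly one outside $J'$.

Assume that the difference is eventually constant. Choose $w\in\NN^{d+1}$ with $\ini_w(P)=J$. The monomial outside $J$ is the unique one of least weight in its bidegree. Hence $w\cdot(\sigma_k(J')-\sigma_k(J))$ is at least the number of values of $v$ for which the two monomials differ. This number is therefore bounded. So $(J+J')/J$ and $(J+J')/J'$ have dimension at most $1$, and $J^{top}=(J')^{top}$.

Conversely, let $N=J^{top}=(J')^{top}$. The module $N/J$ has dimension at most $1$. So it has a finite filtration whose factors are multigraded shifts of $K$ or of the rings $K[t_j]$. Let $r_j$ be the number of factors of type $K[t_j]$. For large $k$, the vector $\sigma_k(J)-\sigma_k(N)$ is $k(r_0,\dots,r_d)$ plus a constant. Again for large $k$, the integer $r_j$ is the total dimension of $N/J$ in the bidegrees $(k,v)$ with $|v-jk|<k/2$. Since $N/J$ and $N/J'$ have the same bigraded Hilbert function, they give the same integers $r_j$. The assertion follows.
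\end{proof}

\section{Examples with small $e_1$}\label{examples}

Let $R$ be regular and $K$ algebraically closed. By Corollary \ref{numbers}, listing the stable ideals with a given $e_1$ amounts to computing $Z(\cc)$ for the ideals $\cc$ of that colength. An $\mm$-primary ideal of colength at most $4$ is a complete intersection, or $\mm^2$, or $(x^2,xy,y^3)$ for suitable generators $x,y$ of $\mm$. All of these are stable, and Proposition \ref{Zstable} gives:
$$
\begin{array}{|l|l|l|}
\hline
\cc & e_1 & Z(\cc)\\
\hline
\mbox{complete intersection} & \ell(R/\cc) & \cc^2\\
\mm^2 & 3 & \mm^3\\
(x^2,xy,y^3) & 4 & (x^3,x^2y,xy^3,y^5)\\
\hline
\end{array}
$$
The ideals with Cohen-Macaulay associated graded ring and $1\leq e_1\leq4$ are thus the links $(f,g):\cc$, where $\cc$ is an ideal of colength at most $4$ in the first column and $f,g$ is a system of parameters in the third. For instance, those with $\cc=\mm^2$ are generated by the $3$-minors of
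$$\left(\begin{array}{ccc} a_0&a_1&a_2\\ b_0&b_1&b_2\\ y&-x&0\\ 0&y&-x\end{array}\right),$$
where the $a_i,b_i$ are any elements of $\mm$ for which $f=a_0x^2+a_1xy+a_2y^2$ and $g=b_0x^2+b_1xy+b_2y^2$ are coprime. Such an ideal is contracted exactly when $f$ or $g$ has order $3$.

We end with two factorizations in $K[x,y]_{(x,y)}$.

\begin{example}
The parameter ideals $I_1=(x^2,y^4)$ and $I_2=(x^4,y^2)$ are simple by Corollary \ref{simple}. They are compatible, since
$$I_1I_2=(x^6,x^2y^2,y^6)=x^2I_2+y^2I_1.$$
So this is the factorization of the stable ideal $(x^6,x^2y^2,y^6)$, which is not contracted. It comes from $\cc=(x^2,y^2)$ and $Q=(x^2y^2,x^6+y^6)$, and it has $e_1=4$.
\end{example}

\begin{example}
The $2^{d-1}$ open Cohen-Macaulay cones of \cite{CDR} are indexed by the sequences $0=i_0<i_1<\dots<i_k=d$. Let $L$ be a lex-segment ideal whose vector lies in such a cone. By \cite[Lemma 3.8, Thm.4.9]{CDR}, the reduced scheme of $\Proj F(L)$ is a chain of $k$ lines. By Theorem \ref{main2}, $L$ has exactly $k$ simple factors, all distinct. In particular, among these cones the one indexed by $(0,d)$ is the only one which contains simple ideals.

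For instance, the vector $(0,2,3,7)$ lies in the cone indexed by $(0,2,3)$, and
$$(x^3,x^2y^2,xy^3,y^7)=I_1I_2,\qquad I_1=(x^2,xy^2,y^3),\quad I_2=(x,y^4).$$
The two factors are simple and stable, and they are compatible because $I_1I_2=y^3I_2+xI_1$.
\end{example}

\end{document}
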